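\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bpr}{\noindent\textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{A short proof of the invariance of large-scale Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tessera's theorem that Sobolev inequalities at
large scale are preserved by large-scale equivalences of locally doubling
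metric measure spaces. We transport a function by taking its medians on a
family of balls. This increases the measure of the support by at most a
constant factor, so no reduction to thick supports is needed, and the
remaining estimates come from one pointwise inequality. The same
inequality shows that the choice of gradient is irrelevant. We recover the
applications to isoperimetric profiles of locally compact groups and to
spectral gaps.

\medskip
\noindent{\sl Mathematics Subject Classification:} Primary 51F30;
Secondary 46E36, 43A07.

\noindent{\sl Key words and Phrases:} Sobolev inequalities, metric measure
spaces, coarse geometry, medians, isoperimetric profile, spectral gap.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{T}, Tessera defined Sobolev inequalities $(S^p_\varphi)$ at a
given scale on a metric measure space. His main result is that they are
invariant under large-scale equivalence, with no assumption of
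connectivity and no uniform bound on the volume of balls. We give a
simpler proof of this result in the same generality. The definitions are
recalled in Section~\ref{defs}.

\begin{ThmIntro}\label{main}
\textnormal{(\cite[Theorem~8.1]{T}; see Theorem~\ref{precise})}
Let $F:X\to X'$ be a large-scale equivalence between locally doubling
spaces, and let $1\leq p\leq\infty$. If $X$ satisfies $(S^p_\varphi)$ at
scale $h$, then $X'$ satisfies $(S^p_\varphi)$ at a scale $h'$ determined
by $h$ and the constants of $F$.
\end{ThmIntro}

Given $f$ on $X'$, one has to find a function on $X$ whose norm is not much
smaller, and whose gradient and support are not much larger. The support
is the delicate point. In \cite{T} the new function is the supremum of
$|f\circ F|$ over balls. A supremum, like a mean, spreads a set of tiny
measure over a whole ball. One must therefore first modify $f$ so that its
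support is thick, and then control the neighbourhoods of thick sets
\cite[Propositions~8.3 and~8.4]{T}. A second covering argument and three
lemmas on level sets and supports complete that proof
\cite[Proposition~8.5, Lemmas~8.6--8.8]{T}.

We use a \emph{median} instead. If a median of $f$ on a ball is non-zero,
then the support of $f$ already fills half of that ball, so thickness plays
no role. What remains is one choice of covering (Lemma~\ref{cover}), a
one-line comparison of norms (Lemma~\ref{compare}), and the pointwise
inequality (\ref{key}). The proof is contained in Section~\ref{proofsec}
and quotes no outside result. It also gives the independence of the
gradient, which has a separate proof in \cite[Section~7]{T}.

Discretization by a net goes back to Kanai \cite{K}, and to Coulhon and
Saloff-Coste \cite{CS} under local doubling; Lemma~\ref{cover} is their
standard construction. Medians on the balls of a net were used by
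Heikkinen, Koskela and Tuominen \cite{HKT} to approximate Besov and
Triebel--Lizorkin functions. Okuda and Shioya \cite{OS} recently
characterized large-scale equivalence by couplings of measures, and
Lemma~\ref{compare} can be seen as an elementary substitute for such a
coupling. Related transfer arguments appear in \cite[Appendix~A]{DS} for
Faber--Krahn inequalities on graphs and in \cite{P} for groups. Our
contribution is the use of medians to control supports, and the resulting
short argument.

\subsection*{Consequences in the homogeneous setting}

The two applications below are also from \cite{T}. We deduce them directly
from our construction.

Let $G$ be a unimodular locally compact group with Haar measure $\mu$,
generated by a compact symmetric set $S$ containing the identity. Write
$\lambda$ for left translation, and set
$$\delta_S(f)=\sup_{s\in S}\|f-\lambda(s)f\|_p,\qquad
J_p(A)=\sup_{0\neq f\in L^p(A)}\frac{\|f\|_p}{\delta_S(f)}.$$
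The two $L^p$-isoperimetric profiles of $G$ are
$j_{G,p}(v)=\sup_{\mu(A)\leq v}J_p(A)$ and $J^b_{G,p}(n)=J_p(S^n)$. We
write $\alpha\preceq\beta$ if $\alpha(t)\leq C\beta(Ct)$ for some $C$ and
all large $t$, and $\alpha\approx\beta$ if this holds in both directions.

\begin{CorIntro}\label{profiles}
Let $G$ and $H$ be quasi-isometric, unimodular, compactly generated locally
compact groups. For $1\leq p\leq\infty$ and any generating sets as above,
$j_{G,p}\approx j_{H,p}$ and $J^b_{G,p}\approx J^b_{H,p}$.
\end{CorIntro}

\begin{CorIntro}\label{gap}
\textnormal{(\cite[Theorem~11.4]{T}; see also \cite{SW})}
Let $X$ be a locally doubling space which is large-scale equivalent to a
$\sigma$-compact locally compact group $G$, for instance a
quasi-transitive $G$-space. If $G$ is amenable and unimodular, every
symmetric viewpoint on $X$ has spectral radius $1$. Otherwise, every
symmetric viewpoint at a large enough scale has spectral radius less than
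$1$.
\end{CorIntro}

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{defs} contains the definitions and conventions.
\item In Section~\ref{proofsec}, we prove Theorem~\ref{main}.
\item In Section~\ref{gradsec}, we extend it to averaged gradients.
\item In Section~\ref{appsec}, we prove Corollaries~\ref{profiles}
and~\ref{gap}.
\end{itemize}

\section{Sobolev inequalities and large-scale equivalence}\label{defs}

\subsection{Sobolev inequalities at scale $h$}

Let $(X,d,\mu)$ be a metric measure space. We write $B(x,r)$ for the closed
ball and $V(x,r)$ for its measure, which is positive and finite for
$r\geq1$. The space is \emph{locally doubling} if for each $r\geq 1$ the
ratio $V(x,2r)/V(x,r)$ is bounded independently of $x$. (In \cite{T} this
is required for all $r>0$.) By iteration, $V(x,r)$ and $V(x,s)$ are then
comparable, uniformly in $x$, for any fixed $r,s\geq1$. The gradient at
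scale $h$ is\footnote{If it is not measurable, its norm is defined by the
upper integral. The proofs are unaffected.}
$$|\nabla f|_h(x)=\sup_{x'\in B(x,h)}|f(x')-f(x)|.$$

\begin{defn}
Let $\varphi:\R_+\to\R_+$ be increasing and $1\leq p\leq\infty$. The
inequality $(S^p_\varphi)$ holds at scale $h$ if there are $C,C'>0$ such
that
\begin{equation}\label{sob}
\|f\|_p\leq C\varphi(C'\mu(\Omega))\,\||\nabla f|_h\|_p
\end{equation}
for every compact set $\Omega$ and every bounded measurable $f$ vanishing
outside $\Omega$. It holds \emph{at large scale} if it holds at some scale.
\end{defn}

Two conventions go with this definition. Theorem~\ref{main} would be false
without either of them.

\begin{rem}{\bf (Small volumes.)}\label{small}
As in \cite[Remark~2.10]{T}, only the behaviour of $\varphi$ at infinity
matters, so we do not distinguish $\varphi$ from $1+\varphi$. To see that
this is necessary, take the inclusion $\Z\subset\R$, $p=\infty$ and
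$\varphi(v)=v$. Then (\ref{sob}) holds on $\Z$ at scale $1$, but fails on
$\R$ at every scale for $f=1_{[0,\varepsilon]}$ with $\varepsilon$ small.
\end{rem}

\begin{rem}{\bf (Compact supports.)}\label{proper}
Spaces are understood to be proper: closed balls are compact and compact
sets are bounded. (On a group, compactness and measurability refer to the
group topology.) For non-proper spaces, one replaces ``compact'' by
``bounded and measurable'' in the definition, and the proof below applies
word for word. Some such convention is needed. On the irrationals, every
compactly supported $f$ satisfies $|f|\leq|\nabla f|_h$, while no such
bound holds in norm on $\R$.
\end{rem}

\subsection{Large-scale equivalence}

\begin{defn}
A map $F:(X,d,\mu)\to(X',d',\mu')$, not necessarily measurable, is a
\emph{large-scale equivalence} if:
\begin{itemize}
\item[(a)] there is a function $\rho:\R_+\to\R_+$ such that, whenever one
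of the distances $d(x_1,x_2)$, $d'(F(x_1),F(x_2))$ is at most $t$, the
other is at most $\rho(t)$;
\item[(b)] there is $b$ such that each point of $X'$ is within distance $b$
of some $F(x)$;
\item[(c)] for each large enough $r$, the volumes $V(x,r)$ and $V'(F(x),r)$
are comparable, uniformly in $x$.
\end{itemize}
\end{defn}

Condition (a) restates the condition of \cite{T} that $d(x_n,y_n)\to\infty$
if and only if $d'(F(x_n),F(y_n))\to\infty$. Between locally doubling
spaces, the relation is symmetric. Indeed, choose $\bar F(y)$ with
$d'(F\bar F(y),y)\leq b$. Then $\bar F$ satisfies (a) and (b) by the
triangle inequality and (a) for $F$. It satisfies (c) because
$V'(F\bar F(y),r)$ and $V'(y,r)$ are comparable.

\section{Invariance under large-scale equivalence}\label{proofsec}

We prove Theorem~\ref{main} in the following explicit form, which implies
it by Remark~\ref{small}.

\begin{thm}\label{precise}
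Let $F:X\to X'$ be a large-scale equivalence, with $X$ locally doubling.
There are a constant $R$, depending only on the constants of $F$, and a
constant $K$, depending also on the doubling constants of $X$, with the
following property. Suppose that (\ref{sob}) holds on $X$, and let
$h'\geq 2R+\rho(h+4)$. Then
$$\|f\|_p\leq\Bigl(1+2K^4C\,\varphi\bigl(2K^2C'\mu'(\Omega')\bigr)\Bigr)
\||\nabla f|_{h'}\|_p$$
for every compact $\Omega'\subset X'$ and every bounded measurable $f$
vanishing outside $\Omega'$.
\end{thm}

\subsection{Matching covers}

Let $Z\subset X$ be a maximal set of points at mutual distances greater
than $2$. Fix $R\geq\max(1,\rho(2)+b)$ such that (c) holds for $r=R$. For
$z\in Z$, put
$$U_z=B(z,2)\subset X,\qquad U'_z=B(F(z),R)\subset X'.$$

\begin{lem}\label{cover}
The set $Z$ is countable, and a bounded subset of $X'$ meets only finitely
many $U'_z$. Moreover, there is $K\geq 1$ such that
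$$1\leq\sum_z1_{U_z}\leq K,\qquad 1\leq\sum_z1_{U'_z}\leq K,\qquad
K^{-1}\leq\frac{\mu(U_z)}{\mu'(U'_z)}\leq K.$$
\end{lem}

\bpr The $U_z$ cover $X$ by maximality, so the $U'_z$ cover $X'$ by (a) and
(b). Both $\mu(U_z)$ and $\mu'(U'_z)$ are comparable to $V(z,R)$, by
doubling and by (c) respectively.

Let $E\subset Z$ be finite, non-empty and of diameter at most $t$. Choose
$z\in E$ minimizing $V(z,1)$. The unit balls centred in $E$ are disjoint
and lie in $B(z,t+1)$, so $\#E\leq V(z,t+1)/V(z,1)$. By doubling, this is
bounded in terms of $t$. The remaining claims follow: the indices $z$ for
which $U_z$ contains a given point form a set of diameter at most $4$, and
those for which $U'_z$ meets a given set of diameter $t$ form a set of
diameter at most $\rho(t+2R)$.\epr

Say that $x\in X$ and $y\in X'$ are \emph{matched} if
$(x,y)\in U_z\times U'_z$ for some $z$.

\begin{lem}\label{compare}
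Let $u$ and $v$ be non-negative functions on $X$ and $X'$. If
$u(x)\leq v(y)$ for all matched $x,y$, then $\|u\|_p\leq K^2\|v\|_p$. If
$v(y)\leq u(x)$ for all matched $x,y$, then $\|v\|_p\leq K^2\|u\|_p$.
\end{lem}

\bpr In the first case, let $c_z=\sup_{U_z}u$, so that $v\geq c_z$ on
$U'_z$. This settles $p=\infty$, since $\mu'(U'_z)>0$. For $p<\infty$,
$$\int u^p\,d\mu\leq\sum_zc_z^p\,\mu(U_z)\leq K\sum_zc_z^p\,\mu'(U'_z)
\leq K^2\int v^p\,d\mu'.$$
For the second case, exchange the roles of the two covers.\epr

\subsection{Transport by medians}

Let $f:X'\to\R$ be measurable. For each $z$, choose a median $a_z$ of $f$
on $U'_z$, that is, a number such that each of the sets $\{f\geq a_z\}$ and
$\{f\leq a_z\}$ fills at least half of $U'_z$ in measure. Using the first
set if $t\leq a_z$ and the second otherwise, we get for every $t\in\R$
\begin{equation}\label{median}
|f-t|\geq|a_z-t|\quad\text{on at least half of }U'_z.
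\end{equation}
Enumerate $Z$, and let $\pi(x)$ be the first $z$ such that $x\in U_z$.
Define
$$g(x)=a_{\pi(x)},\qquad\Omega=\bigcup_{z:\,a_z\neq0}U_z.$$
The function $g$ is measurable and vanishes outside $\Omega$.

\begin{prop}\label{transport}
Suppose that $f$ vanishes outside a measurable set $\Omega'$. Let
$h'\geq2R+\rho(h+4)$ and $D=|\nabla f|_{h'}$. Then $U'_z$ meets $\Omega'$
whenever $a_z\neq0$, and
\begin{itemize}
\item[(i)] $\mu(\Omega)\leq2K^2\mu'(\Omega')$;
\item[(ii)] $\||\nabla g|_h\|_p\leq2K^2\|D\|_p$;
\item[(iii)] $\|f\|_p\leq K^2\|g\|_p+\|D\|_p$.
\end{itemize}
\end{prop}

\bpr If $a_z\neq0$, then (\ref{median}) with $t=0$ shows that $\Omega'$
fills at least half of $U'_z$. Hence
$$\mu(\Omega)\leq K\sum_{a_z\neq0}\mu'(U'_z)
\leq2K\sum_z\mu'(U'_z\cap\Omega')\leq2K^2\mu'(\Omega').$$

Now let $(x,y)\in U_z\times U'_z$, let $x'\in B(x,h)$, and put $w=\pi(x')$.
Since $d(z,w)\leq h+4$, we have $U'_w\subset B(y,h')$. So (\ref{median}),
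applied on $U'_w$ with $t=f(y)$, gives
\begin{equation}\label{key}
|g(x')-f(y)|\leq D(y).
\end{equation}
This holds in particular for $x'=x$. Therefore, for all matched $x,y$,
$$|\nabla g|_h(x)\leq2D(y)\qquad\text{and}\qquad
\bigl(|f(y)|-D(y)\bigr)_+\leq|g(x)|.$$
By Lemma~\ref{compare}, the first inequality gives (ii). The second gives
(iii), because $|f|\leq(|f|-D)_++D$.\epr

\subsection{Proof of Theorem~\ref{precise}}

As $\Omega'$ is bounded, only finitely many $a_z$ are non-zero. Thus
$\Omega$ is compact, $g$ is bounded, and (\ref{sob}) applies to $g$. With
(i) and (ii), it yields
$$\|g\|_p\leq 2K^2C\,\varphi\bigl(2K^2C'\mu'(\Omega')\bigr)\|D\|_p.$$
Substituting in (iii) proves the theorem.\epr

\section{Other gradients}\label{gradsec}

Consider the averaged gradient
$$|\nabla f|_{h,1}(x)=\frac1{V(x,h)}\int_{B(x,h)}|f-f(x)|\,d\mu.$$

\begin{prop}\label{averaged}
If $X'$ is also locally doubling, then Proposition~\ref{transport} holds
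with $D=M|\nabla f|_{h',1}$, where $M$ depends only on $h'$, $R$ and the
doubling constants of $X'$.
\end{prop}

\bpr The definition of $D$ was used only to obtain (\ref{key}). In the
notation of that proof, $U'_w\subset B(y,h')\subset B(F(w),2h')$. By
doubling, $2V'(y,h')\leq M\mu'(U'_w)$ for a suitable $M$. Integrating
(\ref{median}), we get
$$|a_w-f(y)|\leq\frac2{\mu'(U'_w)}\int_{U'_w}|f-f(y)|\,d\mu'
\leq M|\nabla f|_{h',1}(y),$$
which is (\ref{key}).\epr

A \emph{viewpoint} at scale $h\geq1$ is a Markov kernel $P$ with densities
$p_x$ such that, for some $A\geq1$ and $c>0$, each $p_x$ is supported in
$B(x,Ah)$ and is at least $c/V(x,h)$ on $B(x,h)$.\footnote{In \cite{T} the
lower bound is written as a constant. The two forms agree when $V(x,h)$ is
bounded above and below, as on quasi-transitive spaces.} For
$1\leq q\leq\infty$, put $|\nabla f|_{P,q}(x)=\|f-f(x)\|_{L^q(P_x)}$. Then
$$c\,|\nabla f|_{h,1}\leq|\nabla f|_{P,q}\leq|\nabla f|_{Ah}.$$
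Repeating the proof of Theorem~\ref{precise} with
Proposition~\ref{averaged} therefore gives the following.

\begin{cor}\label{anygrad}
Let $X$ and $X'$ be large-scale equivalent and locally doubling, possibly
equal. Suppose that $X$ satisfies $(S^p_\varphi)$ for one gradient
$|\nabla|_h$ or $|\nabla|_{P,q}$. Then for all large enough $h'$, the space
$X'$ satisfies $(S^p_\varphi)$ for $|\nabla|_{h',1}$, and hence for
$|\nabla|_{P',q'}$, for every $q'$ and every viewpoint $P'$ at scale
$h'$.~$\blacksquare$
\end{cor}

\section{Applications to groups and quasi-transitive spaces}\label{appsec}

Let $G$ carry a left Haar measure and a proper left-invariant metric whose
unit ball has positive measure. The volume of a ball does not depend on its
centre, so $G$ is locally doubling. Write $f_s(x)=f(xs)$. Since
$B(x,h)=xB(1,h)$, Minkowski's integral inequality and the definition of
$|\nabla|_h$ give
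\begin{equation}\label{translate}
\||\nabla f|_{h,1}\|_p\leq\sup_{s\in B(1,h)}\|f_s-f\|_p
\leq\||\nabla f|_h\|_p .
\end{equation}

\subsection{Isoperimetric profiles}

\noindent{\bf Proof of Corollary~\ref{profiles}.} Let $S$ and $T$ be the
generating sets of $G$ and $H$. Inversion preserves the Haar measures and
the sets $S^n$, $T^n$, so we may define $\delta_S$ and $\delta_T$ by right
translations. Since $\delta_S\leq\delta_{S^k}\leq k\delta_S$, replacing $S$
by a power does not change the profiles up to $\approx$. By Baire's
theorem, we may thus assume that $S$ and $T$ are neighbourhoods of the
identity. For the word metrics, a quasi-isometry $F:G\to H$ is then a
large-scale equivalence, and we may assume $F(1)=1$.

Take $h=1$ and an integer $h'\geq2R+\rho(5)$. Let $f\in L^p(\Omega')$,
where $\Omega'\subset H$ has finite measure, and form $g$ and $\Omega$. By
(i), $\Omega$ has finite measure. The balls $B(z,1)$ are disjoint and have
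equal volumes, so only finitely many $a_z$ are non-zero, and
$g\in L^p(\Omega)$. By (\ref{translate}),
$$\delta_S(g)\leq\||\nabla g|_1\|_p,\qquad
\||\nabla f|_{h',1}\|_p\leq h'\delta_T(f).$$
So Proposition~\ref{averaged} gives
$$\|f\|_p\leq Mh'\bigl(1+2K^4J_p(\Omega)\bigr)\delta_T(f).$$

We know that $\mu(\Omega)\leq2K^2\mu'(\Omega')$. Moreover, if
$\Omega'=T^n$, then $d'(F(z),1)\leq n+R$ whenever $a_z\neq0$. As $F$ is a
quasi-isometry, this gives $\Omega\subset S^{Ln}$ for a constant $L$.
Finally $\delta_S\leq2\|\cdot\|_p$, so both profiles of $G$ are eventually
at least $1/2$. Hence $j_{H,p}\preceq j_{G,p}$ and
$J^b_{H,p}\preceq J^b_{G,p}$, and we conclude by symmetry.\epr

\subsection{Spectral gap}

A quasi-transitive $G$-space is one on which $G$ acts properly and
co-compactly by isometries, changing the measure by a uniformly bounded
factor. An orbit map is then a large-scale equivalence. Indeed, (a)
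follows from properness and (b) from co-compactness, while (c) holds
because balls of a fixed large radius all have comparable volumes. A
viewpoint is \emph{symmetric} if it is self-adjoint on $L^2(X,\mu)$.

We use the Hulanicki--Reiter theorem \cite[Theorem~G.3.2]{BHV}: a locally
compact group $G$ is amenable if and only if, for every compact
$Q\subset G$ and every $\varepsilon>0$, there is a non-zero $f\in L^2(G)$
with $\sup_{s\in Q}\|\lambda(s)f-f\|_2\leq\varepsilon\|f\|_2$. By density,
$f$ may be taken bounded and compactly supported.

\medskip
\noindent{\bf Proof of Corollary~\ref{gap}.} A symmetric viewpoint $P$ is
self-adjoint and preserves positivity, so its spectral radius is
$\sup_{\|f\|_2=1}\langle Pf,f\rangle$. Also
$$\||\nabla f|_{P,2}\|_2^2=2\langle f-Pf,f\rangle.$$
By density, the spectral radius is less than $1$ exactly when $X$ satisfies
$(S^2_1)$ for $|\nabla|_{P,2}$, where the index $1$ denotes the constant
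function. By Corollary~\ref{anygrad}, it remains to show that $G$ satisfies
$(S^2_1)$ at large scale if and only if it is non-unimodular or
non-amenable.

If $G$ is not unimodular, some $s$ satisfies $\|f_s\|_2\geq2\|f\|_2$ for
all $f$. Then $\|f\|_2\leq\|f_s-f\|_2$, and the right half of
(\ref{translate}) gives $(S^2_1)$.

If $G$ is unimodular, inversion allows us to state the Hulanicki--Reiter
theorem with right translations. When $G$ is non-amenable, the right half
of (\ref{translate}) again gives $(S^2_1)$ for large $h$. When $G$ is
amenable, the left half shows that $(S^2_1)$ fails for $|\nabla|_{h,1}$ at
every scale. It then fails at large scale, by
Corollary~\ref{anygrad}.\epr

\end{document}
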